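\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gr}{\mathfrak{r}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
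\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\title{Hilbert modular forms with a single Serre weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weight part of Serre's conjecture attaches a set of Serre weights to a two-dimensional mod $p$ Galois representation of a totally real field $F$. This set is expected usually to have one element, a property which requires the representation to be wildly ramified in the strongest possible way at every prime over $p$. We prove that such representations exist over $F$ itself. For $p$ outside an explicit finite set, every regular Serre weight, apart from two degenerate types, is the only weight of infinitely many modular representations of $G_F$ with large image. If $p$ splits completely, their local restrictions are Zariski dense in the corresponding component of the Emerton--Gee stack. The proof shows that a residue on the superspecial locus, which vanishes on eigenforms with a partial companion, does not vanish on all Eichler trace forms.
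\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a totally real field, $p$ a prime unramified in $F$, and
$$\rho:G_F\to\GL_2(\Fpbar)$$
an irreducible representation arising from a Hilbert modular form. Generalizing Serre's recipe over $\Q$, Buzzard, Jarvis and Diamond \cite{bdj} predicted the set $W(\rho)$ of weights in which $\rho$ arises. Their prediction is a theorem under a Taylor--Wiles hypothesis \cite{gls,gk}. If $\rho$ is reducible at a prime $v\mid p$, the recipe depends on a local extension class. Demb\'el\'e, Diamond and Roberts \cite{ddr} gave this class explicit coordinates, one for each embedding of $F_v$. They conjectured that the weights are determined by which coordinates vanish, and this was proved by Calegari, Emerton, Gee and Mavrides \cite{cegm}.

These results compute the weights of a given $\rho$. They do not say which of the locally possible answers occur globally. The expectation, voiced in \cite[\S2.2]{ddr}, is that usually no coordinate vanishes and $W(\rho)$ has one element. However the standard constructions produce no such $\rho$ in a general weight. Dihedral representations are tamely ramified at odd $p$, and elliptic curves reach only a few weights. Good dihedral primes give large image \cite{wiese}, but no control of the extension class. Lifting theorems such as \cite{egpz} start from a given $\rho$. The theorem of Moret-Bailly realizes any local representation, but only after $F$ is replaced by an uncontrolled extension (\cite[\S3]{calegari}, \cite[App.~A]{gk}). As far as we know, it was not known even for $F=\Q$ that each weight $3\le k\le p-1$ is the weight of an irreducible ordinary representation which is wildly ramified at $p$.

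In this paper we prove that the expected behavior occurs over the given field. Call a Serre weight $\bigotimes_\tau\det^{d_\tau}\otimes\Sym^{a_\tau-1}$, or its vector $a$, {\em non-degenerate} if $1\le a_\tau\le p-1$ for all $\tau$, and there is no $v\mid p$ at which the $a_\tau$ are all $1$ or all $p-1$. Let $h_F$ be the class number of $F$.

\begin{theorem}\label{thm:main}
Suppose that $p\ge 11$ is unramified in $F$ and that
\begin{equation}\label{eqn:hyp}
p\nmid h_F\,\zeta_F(-1)\prod_{\gq\mid 2}(\Nm\gq^2-1).
\end{equation}
Let $\sigma$ be a non-degenerate Serre weight. Then there is a family of modular representations $\rho:G_F\to\GL_2(\Fpbar)$, all unramified outside one finite set of primes, with the following properties.
\begin{enumerate}
\item $W(\rho)=\{\sigma\}$. More precisely, for every $v\mid p$ the restriction $\rho|_{G_{F_v}}$ is a twist of an extension of $1$ by a character $\chi_v$, and all the coordinates of its extension class are non-zero.
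\item The projective image of $\rho$ is $\PSL_2(\F_{p^r})$ or $\PGL_2(\F_{p^r})$, and $r$ is unbounded in the family.
\item The points $(\chi_v(p))_{v\mid p}$ are Zariski dense in $\prod_{v\mid p}\mathbf{G}_m$.
\end{enumerate}
\end{theorem}

Here $\chi_v$ is viewed as a character of $F_v^\times$. Condition \eqref{eqn:hyp} holds for all $p\ge11$ if $F$ is $\Q$, or one of the fields $\Q(\sqrt2)$, $\Q(\sqrt5)$ used for the examples in \cite{ddr}. Some restriction on $\sigma$ is necessary, since a weight which is one-dimensional at $v$ is always accompanied by a Steinberg weight. We do not prescribe the local representations exactly. When $F_v\neq\Q_p$ we also say nothing about the ratios of the coordinates.

We now describe the method. The representations of weight $\sigma$ and given level are the points of an Artinian Hecke algebra, and one must show that the product of the coordinates is not nilpotent in it. Constructing modular forms without companions is not enough, because they need not be sums of eigenforms. We use the Eichler trace forms $\sum\tr(T_n)q^n$, which are sums of eigenforms even in characteristic $p$. An eigenform with a vanishing coordinate has a partial companion, and is then killed by a certain sum of residues over the superspecial locus. So it suffices to find one ordinary trace form which is not killed.

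A trace form is a theta series on a quaternion algebra, averaged over conjugation. Conjugation fixes the scalars, so the test function on the scalar line can be chosen freely. Our main observation is that translation by a scalar {\em at $p$}, which changes the weight, can be imitated by changing the test function at an auxiliary prime. This holds after raising to a large power of $p$ and multiplying by forms of bounded weight. The Cartier operator then removes the power of $p$, and leaves an identity relating trace forms of weight $\sigma$ to a trace form of Steinberg weight. In that weight the residue can be shown directly to be non-zero.

Several ingredients have earlier sources. For $F=\Q$, pairings on supersingular points were used to detect companion forms by Coleman and Voloch \cite{cv}, following Gross \cite{gross}; see also \cite{ohta}. The decomposition of trace forms into forms of weights $1/2$ and $3/2$ is classical \cite{zagier}. Our use of the constant term $\zeta_F(-1)$ follows work on indivisibility of class numbers \cite{naito}. Lemma~\ref{lem:test} is the test element argument of tight closure theory \cite{hh}, and Lemma~\ref{lem:small} is in the spirit of \cite{dk}.

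In Section~\ref{sec:weights} we recall what is needed about Serre weights, and in Section~\ref{sec:forms} we collect facts about mod $p$ Hilbert modular forms. Trace forms are introduced in Section~\ref{sec:trace}. Sections~\ref{sec:companions} and~\ref{sec:steinberg} prove the vanishing and non-vanishing statements for residues, and Section~\ref{sec:translation} proves the translation identity. We assemble the proof in Section~\ref{sec:proof}, and end with some special cases.

\section{Serre weights}\label{sec:weights}

\subsection{Notation}
We assume throughout that $p$ is as in Theorem~\ref{thm:main}. Let $\CO$ be the ring of integers of $F$, $\CO_p=\CO\otimes\Z_p$, and $d=[F:\Q]$. Let $S_p$ be the set of primes over $p$, and $T=\coprod_{v\in S_p}T_v$ the set of homomorphisms $\CO\to\Fpbar$. We write $\tau+1$ for the composite of $\tau$ with Frobenius. The standard basis of $\Z^T$ is denoted $e_\tau$, and an integer also denotes the corresponding constant vector. For $x\in\CO_p$ and $j\in\Z_{\ge0}^T$ put $x^j=\prod\tau(x)^{j_\tau}$, with $0^0=1$.

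For $b\in\{1,\dots,p\}^T$ let $\sigma_b=\bigotimes_\tau\Sym^{b_\tau-1}$. We regard it as a representation of the multiplicative monoid $M_2(\CO_p)$. Note that
\begin{equation}\label{eqn:char}
\tr\sigma_b(\gamma)=(\tr\gamma)^{b-1}\qquad\text{if }p\mid\det\gamma .
\end{equation}
There are characters of $G_F$ with arbitrary tame restrictions to the $\CO_v^\times$. After twisting, it therefore suffices to treat $\sigma=\sigma_a$. We fix a non-degenerate $a$ and put $k=a+1$.

\subsection{Maximally wild representations}
Suppose that for each $v\mid p$ we have
\begin{equation}\label{eqn:ord}
\rho|_{G_{F_v}}\sim\begin{pmatrix}\chi_1&*\\0&\chi_2\end{pmatrix},\qquad
\chi_2\text{ unramified},\qquad \chi_1|_{I_v}=\prod_{\tau\in T_v}\omega_\tau^{a_\tau},
\end{equation}
where the $\omega_\tau$ are the fundamental characters. Then $\chi_v=\chi_1\chi_2^{-1}$ is generic in the sense of \cite{ddr}, and is neither trivial nor cyclotomic. So $H^1(G_{F_v},\chi_v)$ has a basis $\{c_\tau\}_{\tau\in T_v}$, canonical up to scalars \cite[\S\S5--6]{ddr}.

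\begin{definition}
We say that $\rho$ is {\em maximally wild} if, for every $v\mid p$, all coordinates of its extension class in this basis are non-zero.
\end{definition}

For $\tau\in T_v$ define a vector $b=b(\tau)$ by modifying $a$ as follows:
$$
(b_\tau,b_{\tau+1})=(p-a_\tau,\ a_{\tau+1}+1)\quad\text{if }|T_v|>1,\qquad
b_\tau=p-1-a_\tau\quad\text{if }|T_v|=1 .
$$
Put $\sigma^{(\tau)}=\sigma_b\otimes(\tau\circ\det)^{-b_\tau}$.

\begin{lemma}\label{lem:local}
Let $\rho$ satisfy \eqref{eqn:ord}. If $\rho$ is maximally wild, then $W(\rho)=\{\sigma_a\}$. Otherwise $\sigma^{(\tau)}\in W(\rho)$ for some $\tau$.
\end{lemma}

\begin{proof}
The set $W(\rho)$ is a product of local sets. To each local weight compatible with $(\chi_1,\chi_2)$, a subset $J_{\max}\subset T_v$ is attached in \cite[\S7.2]{ddr}. For generic $\chi_v$, the theorem of \cite{cegm} says that the weight occurs if and only if the extension class is in the span of the $c_\tau$ with $\tau\in J_{\max}$. Only the $v$-component of $\sigma_a$ has $J_{\max}=T_v$. The $v$-component of $\sigma^{(\tau)}$ is compatible with $J=T_v-\{\tau\}$. This $J$ satisfies the two conditions characterizing $J_{\max}$, since $b_\tau\ne p$, and $b_\tau\neq p-1$ if $|T_v|=1$.
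\end{proof}

\section{Hilbert modular forms in characteristic $p$}\label{sec:forms}

\subsection{General background}
Call a prime $\gq$ {\em banal} if $\Nm\gq\not\equiv0,\pm1\bmod p$. Let $\Sigma$ be a finite set of banal primes containing those over $2$; it will be specified in \S\ref{subsec:aux}. We use sufficiently small principal congruence subgroups, of level supported on $\Sigma$, in the Hilbert modular group whose $q$-expansions are indexed by $\CO$. Let $X$ be the corresponding connected Hilbert modular variety over $\Fpbar$. The transition maps between levels are \'etale of degree prime to $p$.

For $j\in\Z^T$, let $M_j\supset S_j$ be the spaces of forms and cusp forms of weight $j$ and any such level. They are sections of $\bigotimes\underline\omega_\tau^{j_\tau}$, and we identify them with their $q$-expansions. We use the following standard facts \cite{ag,go,ds}.
\begin{itemize}
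\item There is a Kodaira--Spencer isomorphism $\Omega^1_X\cong\bigoplus\underline\omega_\tau^2$.
\item The partial Hasse invariant $H_\tau$ has weight $h_\tau=pe_{\tau-1}-e_\tau$ and $q$-expansion $1$. The divisors $Y_\tau$ of the $H_\tau$ are smooth and proper, and meet transversally. Their intersection is the finite {\em superspecial locus} $Z$.
\item The ring $\CV=\sum_jM_j$ of $q$-expansions is a domain, graded by the finite group $\Z^T/\langle h_\tau\rangle$. Its component $\CV_j$ is the space of forms of weight $j$ on the ordinary locus $X-\bigcup Y_\tau$.
\end{itemize}
For a function on $Z$, we write $\int_Z$ for the sum of its values divided by the index of the level. This is independent of the level. The space $M_{p+1}$ consists of the top differentials in $\CV_2$ with at most simple poles along the $Y_\tau$. Thus each $f\in M_{p+1}$ has an iterated residue $\res f$, a function on $Z$.

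\subsection{Theta operators}
Define $\theta_\tau(q^n)=\tau(n)q^n$, and write $\theta^j=\prod\theta_\tau^{j_\tau}$. Put $w_\tau=pe_{\tau-1}+e_\tau$, so that $\sum w_\tau=p+1$.

\begin{lemma}\label{lem:theta}
There is a nowhere vanishing section $B_\tau$ of weight $w_\tau$ on $Y_\tau$, equal to $dH_\tau$ under the Kodaira--Spencer isomorphism. For $f\in M_j$ we have:
\begin{enumerate}
\item $\theta_\tau f\in M_{j+w_\tau}$, and in this weight its restriction to $Y_\tau$ is $j_\tau B_\tau f$;
\item if $2\le j_\tau\le p+1$ and $m=p+1-j_\tau$, then $\theta_\tau^{m}f\in M_{j+2me_\tau}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We recall Katz's construction \cite{katz}. Let $\xi$ be a local generator of $\underline\omega_\tau$, and $\partial$ the vector field in the $\tau$-direction dual to $\xi^2$. The Gauss--Manin operator $\nabla_\partial$ preserves $\underline\omega_\nu$ for $\nu\ne\tau$. The sections $\xi$ and $\eta=\nabla_\partial\xi$ form a symplectic basis of the $\tau$-part of de Rham cohomology, so $\nabla_\partial\eta=Q\xi$ with $Q$ regular. The conjugate line has a horizontal generator $H\eta-B\xi$, where $H$ is a local expression for $H_\tau$. Horizontality gives $\partial H=B$ and $\partial B=QH$, and shows that the other directions are tangent to $Y_\tau$. Since a generator is nowhere zero, $B$ is invertible on $Y_\tau$.

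The operator $\theta_\tau$ is $\nabla_\partial$ followed by projection along the conjugate lines. It therefore has the form $\partial'+j_\tau P$, where $P=B/H$ and $\partial'-\partial$ is a regular function coming from the factors $\nu\neq\tau$. This proves (1). For (2), with $l=m-1\equiv-j_\tau$, the iterate is
$$(\partial'+lP)(\partial'+(l-2)P)\cdots(\partial'-lP).$$
By Bol's classical identity, this is a polynomial in $\partial'$, in $\partial P+P^2=Q$, and in the derivatives of $Q$. It is therefore regular.
\end{proof}

In particular $\res f$ is a fixed non-zero multiple of $f/\prod B_\tau$ for $f\in M_{p+1}$.

\subsection{The Cartier operator}
Define operators on $q$-expansions by
$$U\sum a_nq^n=\sum a_{pn}q^n,\qquad V\sum a_nq^n=\sum a_nq^{pn},\qquad C\sum a_nq^n=\sum a_{pn}^{1/p}q^n.$$
Then $C^n(f^{p^n}g)=f\,C^n(g)$. Call a subset of $\CV$ {\em bounded} if it is contained in a finite sum of spaces $M_j$.

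\begin{lemma}\label{lem:cartier}
\begin{enumerate}
\item If $j\ge2$, then $U$ preserves $M_j$.
\item On $\CV_2$, the operator $C$ takes poles of order at most $e$ to poles of order at most $\lceil e/p\rceil$. If $f\in M_{p+1}$, then $(\res Cf)^p=\res f$.
\item A bounded set of cuspidal elements of $\CV_k$ is sent into $S_k$ by $C^n$, for all large $n$ divisible by $d!$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in\CV_j$, the product $f\prod H_\tau^{j_\tau-2}$ is a section of $\Omega^d\otimes L^p$, where $L=\bigotimes\underline\omega_{\tau-1}^{j_\tau-2}$. The Cartier operator sends it to a section of $\Omega^d\otimes L$ with $q$-expansion $Cf$. Thus $C$ shifts the weight cyclically and preserves cuspidality. It takes a pole of order $e$ along $Y_\tau$ to one of order at most $\lceil(e-j_\tau+2)/p\rceil$. Frobenius on coefficients undoes the shift of weight, which gives (1). Part (2) is a standard property of the Cartier operator. For (3), the order of each pole drops to at most $1$ after a bounded number of steps. It then drops to $0$ within $d$ further steps, since each $T_v$ contains a $\tau$ with $k_\tau>2$.
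\end{proof}

\begin{lemma}\label{lem:test}
Let $0\ne c\in\CV_0$ and $g\in S_{p+1}$. For all large $n$ there is a cuspidal $\psi\in\CV_2$ with $C^n(c\psi)=g$.
\end{lemma}

\begin{proof}
Work at one level. Let $A$ be the coordinate ring of the ordinary locus of the minimal compactification, which is affine. Let $N$ be the finite $A$-module of cuspidal forms of weight $2$ on it. Then $N_n=C^n(cN)$ is a submodule. At a point of $X$ where $c$ has multiplicity less than $p^n$, a computation in local coordinates gives $N_n=N$. So for some $n$ the quotient $N/N_n$ is supported at the cusps, and is killed by a power of $g^{p-1}\in A$. Hence $g^{p^m}\in N_n$ for all large $m$, and $g=C^m(g^{p^m})\in N_{n+m}$.
\end{proof}

\subsection{Forms of small weight}

\begin{lemma}\label{lem:small}
A non-zero form $f$ of parallel weight $m<p-1$ does not vanish identically on $Z$.
\end{lemma}

\begin{proof}
Choose $J\subset T$ maximal such that $f$ is non-zero on some component $Y$ of $\bigcap_{\tau\in J}Y_\tau$, and suppose $J\ne T$. Then $f/\prod_{\tau\notin J}H_\tau$ is a non-zero regular section on $Y$. If $J$ is empty, it is a form of negative parallel weight, which is impossible. So $Y$ is projective of some dimension $n\ge1$.

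Write $e_\tau$ also for the rational numerical class of $\underline\omega_\tau$ on $Y$, so that $\kappa=\sum e_\tau$ is ample. Computing $c_2$ of de Rham cohomology from the Hodge and conjugate filtrations gives $e_\tau^2=p^2e_{\tau-1}^2$, whence $e_\tau^2=0$. For $\tau\in J$, the section $B_\tau$ gives $e_\tau=-pe_{\tau-1}$; in particular $e_\tau=0$ if $\tau\in T_v\subset J$. For $\tau\notin J$, let $r\ge0$ be maximal with $\tau+1,\dots,\tau+r\in J$, and put $x_\tau=p(-p)^r$. Then
$$\kappa=\sum_{\tau\notin J}\frac{x_\tau+1}{p+1}\,e_\tau,\qquad \sum_{\tau\notin J}h_\tau=\sum_{\tau\notin J}(x_\tau-1)e_\tau .$$
Each of the $n$ summands of $\kappa$ has intersection number $\kappa^n/n$ with $\kappa^{n-1}$. Also $(p+1)(x_\tau-1)/(x_\tau+1)\ge p-1$. Therefore
$$\kappa^{n-1}\Big(m\kappa-\sum_{\tau\notin J}h_\tau\Big)\le(m-p+1)\kappa^n<0,$$
which contradicts the existence of a non-zero section.
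\end{proof}

\section{Trace forms}\label{sec:trace}

\subsection{Auxiliary data}\label{subsec:aux}
Choose distinct odd banal primes $\gl$ and $\gr$ such that $\Nm\gr$ is a square modulo $p$. The test function will vary at $\gl$, while $\gr$ serves to exclude small images. Let $E\subset\CO^\times$ be the group of units congruent to $1$ modulo $4p\gl\gr$; its index is prime to $p$. By Chevalley's theorem \cite{chevalley}, there is a squarefree ideal $\gm$, prime to $2p\gl\gr$, such that every unit congruent to $1$ modulo $\gm$ lies in $E^2$. The prime factors of $\gm$ are chosen by their Frobenius classes in a Kummer extension unramified at $p$. That extension is disjoint from $F(\zeta_p)$, so we may take them to be banal. Let $\Sigma$ be the set of primes dividing $2\gl\gr\gm$.

Let $D$ be the totally definite quaternion algebra ramified at $\gl$, at $\gr$ and, if $d$ is odd, at one prime dividing $\gm$. Write $\Nm$ for its reduced norm, $D^0$ for the elements of trace zero, and $D_f$ for its finite adeles. Fix a maximal order $\CO_D$, and identify $\CO_{D,p}$ with $M_2(\CO_p)$. For $j\ge1$, let $K_j\subset D_f^\times$ be maximal outside $\Sigma$, the principal congruence subgroup of level $4\gl^j\gr$ at the primes dividing $2\gl\gr$, and $E\cdot(1+\gm\CO_{D,\gm})$ at those dividing $\gm$. The choice of $\gm$ gives
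\begin{equation}\label{eqn:units}
\CO^\times\cap K_j\subset E,\qquad \CO^\times\cap\Nm(K_j)=(\CO^\times\cap K_j)^2 .
\end{equation}
The groups $D^\times\cap xK_jx^{-1}$ are central: modulo the centre they are finite, and have both $2$-power order and odd order. Put $\CX_j=D^\times\backslash D_f^\times/K_j$. The fibres of $\CX_j\to\CX_1$ have constant order prime to $p$. By Eichler's mass formula and \eqref{eqn:hyp}, the order of $\CX_1$ is prime to $p$.

Let $\alpha$ be an $\F_p$-valued Schwartz function on $F_\gl$. Define a Schwartz function $\varphi_\alpha$ on the prime-to-$p$ finite adeles of $D$ as the product of:
\begin{itemize}
\item at $\gl$, the function $m+\delta\mapsto\alpha(m)1_{\CO_D}(\delta)$, where $m\in F_\gl$ and $\delta\in D^0_\gl$;
\item at $\gr$, a non-trivial character of $(1+\mathfrak P)/(1+\mathfrak P^2)$, extended by zero, where $\mathfrak P$ is the maximal ideal of $\CO_{D,\gr}$;
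\item the characteristic functions of $1+2\CO_2+2\CO^0_{D,2}$ over $2$, of $E\cdot(1+\gm\CO_{D,\gm})$ over $\gm$, and of $\CO_D$ elsewhere.
\end{itemize}
With respect to $D=F\oplus D^0$, it is a pure tensor $\varphi^1\otimes\varphi^0$ with $\varphi^0(0)=1$.

\subsection{Quaternionic forms}
For a Serre weight $\sigma$, let $\CA(\sigma)$ be the space of smooth functions $\Phi:D^\times\backslash D_f^\times\to\sigma$, of maximal level outside $\Sigma\cup S_p$, with $\Phi(xu)=\sigma(u)^{-1}\Phi(x)$ for $u\in\CO_{D,p}^\times$. A system $\lambda$ of Hecke eigenvalues on $\CA(\sigma)$ lifts to weight two in characteristic zero. So it has a Galois representation $\rho_\lambda$, which we normalize as in \cite{bdj}.

Suppose that $\rho_\lambda$ is irreducible on $G_{F_\gr}$. Since $\gr$ splits in the quadratic subextension of $F(\zeta_p)/F$, it is then irreducible on $G_{F(\zeta_p)}$. We use the weight part of Serre's conjecture in the following form.

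\begin{theorem}[\cite{gk,gls}]\label{thm:weight}
For such $\lambda$, the weights of which $\rho_\lambda$ is modular are those in $W(\rho_\lambda)$. For each $\sigma'\in W(\rho_\lambda)$, the eigenvalues of $\lambda$ outside $\Sigma\cup S_p$ occur in $\CA(\sigma')$.
\end{theorem}

The control of the level is not part of the statement of \cite[Thm.~B]{gk}, but it is what the proof in \cite[\S4]{gk} gives. The forms patched there have maximal level outside a finite set of primes, which may be taken to be $\Sigma\cup S_p$.

We need three consequences of local-global compatibility \cite{carayol,taylor,wiles}.

First let $\gq$ be $\gl$ or $\gr$. As $\gq$ is odd and banal, irreducible two-dimensional representations of the Weil group at $\gq$ have irreducible reduction, and the norm one group of $D_\gq$ has pro-order prime to $p$. So if $\rho_\lambda$ is irreducible at $\gq$, then all constituents of $D_\gq^\times$ on the generalized eigenspace $\CA(\sigma)_\lambda$ have dimension greater than one. Otherwise they all equal one character $\mu\circ\Nm$, and $\mu$ is determined by $\rho_\lambda$. Let $\CK(\rho_\lambda)$ be the space of functions on $F_\Sigma^\times$ spanned by $C_c^\infty(F_\Sigma^\times)$ and, if $\rho_\lambda$ is reducible at $\gl$, by $\mu1_{\CO_\gl}\otimes C_c^\infty(F_{\Sigma-\{\gl\}}^\times)$.

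Second, suppose that $b$ is not constantly $1$ on any $T_v$. The monoid action on $\sigma_b$ defines operators $T(v^j)=T(v)^j$ on $\CA(\sigma_b)$ for $v\mid p$. We include these and the centre in the Hecke algebra, and call $\lambda$ {\em ordinary} if all $\lambda(T(v))$ are non-zero. Then $\rho_\lambda$ satisfies \eqref{eqn:ord} with $b$ in place of $a$, and $\chi_2$ takes Frobenius to $\lambda(T(v))$.

Third, fix a sufficiently divisible integer $h$, and generators $\varpi_v$ of $v^h$ with $\prod\varpi_v=p^h$. Let $z_v(\lambda)$ be the product of $\lambda(T(v))^{2h}$ and the eigenvalue of the central element $\varpi_v\in F_\Sigma^\times$. Comparing the central character with $\det\rho_\lambda$, we find for ordinary $\lambda$ that
\begin{equation}\label{eqn:z}
z_v(\lambda)=\chi_v(p)^{\pm h}\quad\text{up to a root of unity of bounded order.}
\end{equation}
The sign depends only on the normalization of class field theory.

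\subsection{Theta series}
We extend $\sigma_b$ by zero from $\CO_{D,p}$ to $D_p$. Let $\varphi$ be a Schwartz function away from $p$, equal to $1_{\CO_D}$ outside $\Sigma$, and let $P$ be a matrix coefficient of $\sigma_b$. Then $P$ is the reduction of a harmonic polynomial of degree $b-1$. By the classical theory of theta series and the $q$-expansion principle, if $x,y\in D_f^\times$ have the same norm, then
\begin{equation}\label{eqn:theta}
\sum_{\gamma\in D}(\varphi\otimes P)(x^{-1}\gamma y)\,q^{\Nm\gamma}\in M_{b+1}.
\end{equation}
This form is cuspidal unless $b=1$.

Let $\Phi$ be a form whose weight is a twist of $\sigma_b$. Let $K$ be a sufficiently small level, maximal outside $\Sigma$, with norm one subgroup $K^1$. For a finite idele $n$ put
$$(\bT_n\Phi)(x)=\sum_{g\in\{\Nm g=n\}/K^1}\varphi(g)\,\sigma_b(g_p)\,\Phi(xg).$$
If $n\in F$ is totally positive, we may write $xg=\gamma yu$, with $\gamma\in D$ of norm $n$, with $u\in K^1$, and with $y$ in a finite set independent of $n$. Thus each coordinate of $\sum_n(\bT_n\Phi)(x)q^n$ is a linear combination of series \eqref{eqn:theta}. We write $\lambda(n)$ for the eigenvalue of the Hecke operator indexed by the prime-to-$\Sigma$ part of $n$.

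\subsection{The spectral expansion}
For a Schwartz function $R$ on $D_p$, invariant under conjugation by $\CO_{D,p}^\times$, define the {\em trace form}
$$t(\alpha,R)=\sum_{x\in\CX_1}\ \sum_{\gamma\in D}(\varphi_\alpha\otimes R)(x^{-1}\gamma x)\,q^{\Nm\gamma}.$$
For $i\in\Z_{\ge0}^{S_p}$ write $\varpi^i=\prod\varpi_v^{i_v}$, and put
$$R_i(\gamma)=\begin{cases}(\tr\varpi^i\gamma)^{a-1}&\text{if }\varpi^i\gamma\in\CO_{D,p}\text{ and }\Nm\gamma\in p^2\CO_p,\\0&\text{otherwise.}\end{cases}$$

\begin{proposition}\label{prop:spectral}
Suppose that $b$ is not constantly $1$ on any $T_v$. Then
$$t(\alpha,\tr\sigma_b)=\sum_\lambda f_\lambda,\qquad f_\lambda=\sum_nc_\lambda(n)\lambda(n)q^n\in S_{b+1},\qquad c_\lambda\in\CK(\rho_\lambda),$$
where $\lambda$ runs over finitely many systems on $\CA(\sigma_b)$ with $\rho_\lambda$ irreducible at $\gr$. If $b=a$, then also
$$t(\alpha,R_i)=V^2U^2\sum_\lambda z(\lambda)^if_\lambda .$$
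\end{proposition}

\begin{proof}
Take $\varphi=\varphi_\alpha$ and $K=K_j$ with $j$ large. The diagonal terms of $\bT_n$ come from equations $xg=\gamma xu$ with $u\in K_j$. By \eqref{eqn:units}, we can arrange in a unique way that $\Nm\gamma=n$. So the trace of $\bT_n$ on $\CA(\sigma_b)^{K_j}$ is $|\CX_j|/|\CX_1|$ times the coefficient of $q^n$ in $t(\alpha,\tr\sigma_b)$.

Let $f_\lambda$ be the contribution of the generalized $\lambda$-eigenspace. It is a combination of series \eqref{eqn:theta}. The operator $\bT_n$ is the product of an operator at $\Sigma$ and a commuting Hecke operator outside $\Sigma$. Hence $f_\lambda$ has the stated shape, with $c_\lambda(n)$ proportional to the trace of the operator at $\Sigma$. The factor at $\gr$ kills characters of $D_\gr^\times$, so $f_\lambda=0$ unless $\rho_\lambda$ is irreducible at $\gr$. At the primes of $\Sigma-\{\gl\}$, the function $\varphi_\alpha$ is supported on units. At $\gl$, it is constant on the elements of small norm. For $n$ small at $\gl$, the local operator is thus zero on constituents of dimension greater than one, and a constant times $\mu(n)$ on $\mu\circ\Nm$. So $c_\lambda\in\CK(\rho_\lambda)$.

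For the last assertion, substitute $\gamma'=\varpi^i\gamma$ and use \eqref{eqn:char}. For $p^2\mid n$, this replaces $\bT_n$ by its product with $\prod T(v)^{2hi_v}$ and the central element $\varpi^i\in F_\Sigma^\times$.
\end{proof}

Note that $Uf_\lambda$ has the same shape as $f_\lambda$, and is zero unless $\lambda$ is ordinary.

\section{Partial companions}\label{sec:companions}

\subsection{The residue functional}
Put $k^*=\sum pk_\tau e_{\tau-1}$, so that $k^*+k=\sum k_\tau w_\tau$. For $f\in M_{k^*+k}$ define
$$\Lambda(f)=\int_Z f\Big/\prod_\tau B_\tau^{k_\tau}.$$

\begin{lemma}\label{lem:VU}
If $f\in M_k$, then $VUf$ and $\theta^{p-1}f$ lie in $M_{k^*}$. In this weight they agree on $Z$ up to the sign $(-1)^{|S_p|}$.
\end{lemma}

\begin{proof}
We have $VU=\prod_v(1-\Pi_v)$, where $\Pi_v=\prod_{\tau\in T_v}\theta_\tau^{p-1}$. To compute $\Pi_v$, first apply each $\theta_\tau^{p+1-k_\tau}$ using Lemma~\ref{lem:theta}(2), and then each $\theta_\tau^{k_\tau-2}$ using Lemma~\ref{lem:theta}(1). This changes the $T_v$-part of the weight from $k$ to $k^*$. A term of the product in which $\Pi_v$ is absent must be multiplied by $\prod_{\tau\in T_v}H_\tau^{k_\tau}$ to reach weight $k^*$, and so vanishes on $Z$.
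\end{proof}

\subsection{Vanishing of the residue}

\begin{proposition}\label{prop:companion}
Let $\lambda$ be an ordinary system on $\CA(\sigma_a)$ such that $\rho_\lambda$ is irreducible at $\gr$ and is not maximally wild. Let $f=\sum c(n)\lambda(n)q^n\in M_k$ with $c\in\CK(\rho_\lambda)$. Then $\Lambda(VUf\cdot g)=0$ for all $g\in S_k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local} and Theorem~\ref{thm:weight}, there is an eigenform $\Phi\in\CA(\sigma^{(\tau)})$, for some $\tau$, with the eigenvalues of $\lambda$ outside $\Sigma\cup S_p$. If $\rho_\lambda$ is reducible at $\gl$, we may assume that $D_\gl^\times$ acts on $\Phi$ by $\mu\circ\Nm$. Put $b=b(\tau)$.

Consider a coordinate of $\sum(\bT_n\Phi)(x)q^n$, which lies in $M_{b+1}$. For $n$ prime to $p$, its coefficient is $\tau(n)^{b_\tau}c'(n)\lambda(n)$, where $c'$ is a function on $F_\Sigma^\times$ depending on $x$ and $\varphi_\Sigma$. Take $\varphi_\Sigma$ to be the characteristic function of a small coset $g_0K_\Sigma$, and choose $x$ with $\Phi(xg_0)\ne0$. For a suitable coordinate, $c'$ is then a non-zero multiple of the characteristic function of $\Nm(g_0K_\Sigma)$. If $\rho_\lambda$ is reducible at $\gl$, taking $\varphi_\gl=1_{\CO_D}$ instead gives the factor $\mu1_{\CO_\gl}$. These functions span $\CK(\rho_\lambda)$. Hence there is an $f'\in M_{b+1}$ whose coefficients at all $n$ prime to $p$ are those of $\theta_\tau^{b_\tau}f$.

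Put $\tau'=\tau+1$ and $f''=\prod_{\nu\ne\tau}\theta_\nu^{p-b_\nu}f'$. In both cases of the definition of $b$, Lemma~\ref{lem:theta}(2) and a comparison of $q$-expansions give
$$f''\in M_{2p+2-k-w_{\tau'}},\qquad \theta_{\tau'}f''=\theta^{p-a}f .$$
(Neither side of the second equation has terms with $n$ not prime to $p$.) So $\theta^{p-1}f=\theta^{a-1}\theta_{\tau'}f''$, and Lemma~\ref{lem:theta}(1) puts the right side in weight exactly $k^*$. By Lemma~\ref{lem:VU}, the restriction of $VUf$ to $Z$ is therefore a constant multiple of $B_{\tau'}\prod_\nu B_\nu^{a_\nu-1}f''$. Thus $\Lambda(VUf\cdot g)$ is a constant multiple of the sum of the residues of
$$\frac{f''g}{H_{\tau'}\prod_{\nu\ne\tau'}B_\nu^2}$$
at the points of $Z$ on the smooth curve $Y=\bigcap_{\nu\ne\tau'}Y_\nu$. This expression has weight $w_{\tau'}-h_{\tau'}=2e_{\tau'}$, so it is a differential on $Y$. It is regular outside $Z$. If $d>1$, then $Y$ is proper. If $d=1$, the differential is regular at the cusps, because $g$ is cuspidal. The residue theorem completes the proof.
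\end{proof}

\section{The Steinberg weight}\label{sec:steinberg}

Let $\alpha_0=1_{\CO_\gl}$, let $\sigma_p$ be the Steinberg weight (all $b_\tau=p$), and put
$$u_0=U\,t(\alpha_0,\tr\sigma_p)\in S_{p+1}.$$

\subsection{Non-vanishing at a superspecial point}

\begin{proposition}\label{prop:nonzero}
We have $\res u_0\ne0$.
\end{proposition}

\begin{proof}
For $S\subset S_p$, let $b(S)$ be $p$ at the primes in $S$ and $1$ elsewhere. The form $U\,t(\alpha_0,\tr\sigma_{b(S)})$ has weight $2$ at the primes outside $S$. So its residue is zero unless $S=S_p$. By \eqref{eqn:char}, the alternating sum of these forms selects the $\gamma=m+\delta$ with $p\mid\Nm\gamma$ and $p\mid m$. It therefore equals $\vartheta^p\cdot U\mathcal E$, where
$$\vartheta=\sum_{m}\varphi^1(pm)q^{m^2},\qquad
\mathcal E=\sum_{x\in\CX_1}\sum_{\delta\in D^0}(\varphi^0\otimes1_{\CO_{D,p}})(x^{-1}\delta x)q^{\Nm\delta},$$
and $m$ runs over the $p$-integral elements of $F$. We must show that $\vartheta^p\cdot U\mathcal E\in M_{p+1}$ is non-zero somewhere on $Z$.

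The constant term of $U\mathcal E$ is $|\CX_1|\ne0$. Also $\vartheta\ne0$, since the condition at $\gr$ prevents $m$ and $-m$ from both contributing. Now $\vartheta^2\in M_1$ and $\vartheta\mathcal E\in M_2$, being theta series of ranks $2$ and $4$. By Lemma~\ref{lem:cartier}(1),
$$g_0=\vartheta\cdot U\mathcal E=U(\vartheta^p\mathcal E)\in M_{(p+3)/2}.$$
The non-zero form $\vartheta^2g_0$ has weight $(p+5)/2<p-1$. By Lemma~\ref{lem:small}, there is a point of $Z$ at which neither $\vartheta^2$ nor $g_0$ vanishes. The form $\vartheta^p\cdot U\mathcal E=(\vartheta^2)^{(p-1)/2}g_0$ is non-zero there.
\end{proof}

\subsection{Non-vanishing of the pairing}

\begin{proposition}\label{prop:pairing}
Let $u=U^{m}u_0$ for some $m\ge0$, and suppose $\res u\ne0$. Then there is a $g\in S_{p+1}$ such that $\int_Z\res u\cdot\res g\ne0$.
\end{proposition}

\begin{proof}
Let $\mathbf X$ be the Shimura variety for $\GL_2/F$ over $\Fpbar$, at a small level supported on $\Sigma$, so that $X$ covers one of its components. Let $\mathbf S$ be the space of cuspidal forms of weight $2$ on $\mathbf X$ with at most simple poles along the $Y_\tau$. Let $\mathbf M$ be the space of functions on its superspecial locus. The map $\res:\mathbf S\to\mathbf M$ commutes with the prime-to-$p$ Hecke action. By \cite[Thm.~5.2]{tx}, the superspecial locus is Hecke-equivariantly the Shimura set of the definite quaternion algebra ramified at the $v\mid p$ of odd degree, with maximal level there and Iwahori level at the $v\mid p$ of even degree.

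Each summand $U^{m+1}f_\lambda$ of $u$ extends to an eigenform in $\mathbf S$. Its Fourier coefficients are given by the same formula with $n$ an idele, and on each component it is again a sum of theta series. The component group of $\mathbf X$ has order prime to $p$. So the extension of $u$ by zero is a sum of twists of these eigenforms. Write it as $\sum\mathbf u_\lambda$, with distinct systems $\lambda$. Each $\rho_\lambda$ is irreducible. It has exactly one unramified constituent at each $v\mid p$, and this determines $\lambda(T(v))$. Choose $\lambda$ with $\res\mathbf u_\lambda\ne0$.

We first claim that $\res$ is injective on the $\lambda$-eigenspace of $\mathbf S$. Pass to the limit over levels at $\Sigma$. Fourier coefficients embed the eigenspace in the space of functions on $F_\Sigma^\times$, with the usual Kirillov action of the mirabolic group. A non-zero subrepresentation, such as the kernel of $\res$ would be, contains $C_c^\infty(F_\Sigma^\times)$. For $y$ in the upper unipotent subgroup at $\gl$, the function attached to $(y-1)\mathbf u_\lambda$ is compactly supported. So $\res\mathbf u_\lambda$ would be fixed by that subgroup, and hence by $\SL_2(F_\gl)$. By strong approximation it would factor through the norm, and $\rho_\lambda$ would be reducible. This proves the claim.

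Next we claim that $\res\mathbf S$ contains the generalized eigenspace $\mathbf M_\lambda$ for the operators outside $\Sigma\cup S_p$. By Jacquet--Langlands, $\mathbf M_\lambda$ is accounted for by cuspidal representations $\pi$ of weight two with residual representation $\rho_\lambda$. Each $\pi_v$ is unramified or an unramified twist of Steinberg. In either case $\pi$ is ordinary at $v$, with unit eigenvalue lifting $\lambda(T(v))$; in the unramified case this follows from \cite{raynaud}. Forms in $\pi$ which are new at $p$ and have integral $q$-expansions reduce to forms of weight $2$ on the ordinary locus. They have at most simple poles, by ordinarity and Lemma~\ref{lem:cartier}(2).

If some $\pi_v$ is unramified, such a reduction has no pole along $Y_\tau$ for $\tau\in T_v$. It then has zero residue, contrary to the first claim. So all $\pi_v$ are Steinberg. The lattice of integral $p$-new forms in the sum of the $\pi$ then has rank $\dim\mathbf M_\lambda$. Its reduction is a Hecke-stable subspace of $\mathbf S$ of the same dimension, whose only system of eigenvalues is $\lambda$. By the first claim, $\res$ is injective on this subspace, and so maps it onto $\mathbf M_\lambda$.

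Finally, summation over the superspecial locus is a perfect pairing on $\mathbf M$. Let $\epsilon$ be the central character of $\lambda$. The subspace $\mathbf M_\lambda\cdot(\epsilon^{-1}\circ\Nm)$ is dual to $\mathbf M_\lambda$ and orthogonal to the other generalized eigenspaces. It also lies in $\res\mathbf S$, since $\epsilon\circ\Nm$ is constant on components of $\mathbf X$. So some $\mathbf g\in\mathbf S$ pairs non-trivially with $\sum\mathbf u_\lambda$. We take $g$ to be its restriction to $X$.
\end{proof}

\section{Translation by scalars}\label{sec:translation}

\subsection{Imitating a translation at $p$}

\begin{definition}
Write $R'\prec R$ if there are a non-zero $c\in\CV_0$, a bounded set $\mathcal B\subset\CV$ and an integer $n_1$ with the following property. For every $\alpha$ and every $n\ge n_1$ there is an identity
$$c\cdot V^nt(\alpha,R')=\sum_j\psi_j\cdot V^nt(\alpha_j,R)$$
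with finitely many $\alpha_j$ and with $\psi_j\in\mathcal B$.
\end{definition}

This relation is transitive, and for fixed $R$ the $R'\prec R$ form a vector space. It is enough to find a non-zero $c\in\CV$, since $\CV$ is a domain integral over $\CV_0$.

\begin{lemma}\label{lem:translate}
Let $v\mid p$ and $s\in F_v$. Suppose that $R$ is invariant under translation by the scalars $ps\CO_v$. For $r\in\CO_v$, put $R'(\gamma)=R(\gamma+sr)$. Then $R'\prec R$.
\end{lemma}

\begin{proof}
For an $\F_p$-valued Schwartz function $\beta$ on $D_\gl$, let $\tilde\beta$ be its product with the characteristic function of the $y$ which are integral outside $\gl$ and satisfy $y_{11}\equiv r\bmod v$. Put
$$\vartheta_\beta=\sum_{y\in D}\tilde\beta(y)q^{\Nm y}.$$
The congruence condition is a linear combination of monomials $y_{11}^{b-1}$ with $1\le b\le p$, and these are matrix coefficients of the $\sigma_b$. By \eqref{eqn:theta}, the $\vartheta_\beta$ form a bounded subset of $\CV$. Fix $\beta$ with $\vartheta_\beta\ne0$, for instance by isolating one $y$ among the finitely many of its norm. We will take $c=\vartheta_\beta$.

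Give $F\oplus D$ the quadratic form $p^nm^2+\Nm y$. At $v$ it has the unipotent isometry $g_v$ defined by
$$m\mapsto m+sy_{11},\qquad y_{22}\mapsto y_{22}-p^n(2sm+s^2y_{11}),$$
the other entries of $y$ being fixed. For an adele $\delta$ of $D^0$, let $\Psi_\delta$ be the prime-to-$\gl$ factor of the function
$$(m,y)\longmapsto(\varphi_\alpha\otimes R)(m+\delta)\,\tilde\beta(y).$$
Define $\Psi'_\delta$ in the same way using $R'$. If $n$ is large in terms of $R$ and $s$, the change in $y_{22}$ is integral on the supports of these functions. Hence $\Psi'_\delta=\Psi_\delta\circ g_v$ for all $\delta$.

The $\Psi_\delta$ span a finite-dimensional space, so they are all fixed by one open subgroup. The isometry $g_v$ lifts to the spin group, and a quadratic form in five variables is isotropic over $F_\gl$. By strong approximation \cite[Thm.~7.12]{pr}, there is an $F$-rational isometry $g$ with $\Psi'_\delta=\Psi_\delta\circ g$ for all $\delta$. At $\gl$, write
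$$(\alpha\otimes\beta)\circ g^{-1}=\sum_j\alpha_j\otimes\beta_j .$$
The product $\vartheta_\beta\cdot V^nt(\alpha,R')$ is a sum over $x\in\CX_1$, $\delta\in D^0$ and $(m,y)\in F\oplus D$, with exponent $p^n\Nm\delta+p^nm^2+\Nm y$. Changing the variable $(m,y)$ by $g$ preserves this exponent, and gives
$$\vartheta_\beta\cdot V^nt(\alpha,R')=\sum_j\vartheta_{\beta_j}\cdot V^nt(\alpha_j,R).\qedhere$$
\end{proof}

\subsection{Passage to the Steinberg weight}
We now take $h$ divisible enough that $\varphi_{\alpha_0}$ is invariant under multiplication by $p^h$, and that $U^{h}=C^{h}$ on series with coefficients in the field generated by those of $u_0$.

\begin{proposition}\label{prop:shift}
Let $R=\sum_jP_jR_j$ be a finite linear combination. Suppose that its lexicographically largest index is a constant vector $i$. Then there is an $R'\prec R$ such that
$$t(\alpha_0,R')=V\theta^{a-1}u,\qquad\text{where }u=U^{2hi}u_0 .$$
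Moreover $\res u\neq0$.
\end{proposition}

\begin{proof}
Each $R_j$ is a product of local functions, and is invariant under translation by $p^2\varpi^j\CO_p$. For each $v\mid p$ in turn, in the order used for the lexicographic ordering, apply the operator
$$R\longmapsto\sum_{r\in\CO_v/v}\ \prod_{\tau\in T_v}\tau(-r)^{a_\tau-1}\cdot R(\,\cdot\,+p\varpi^ir).$$
When we reach $v$, the surviving terms have $j_v\le i_v$, so Lemma~\ref{lem:translate} applies. A term with $j_v<i_v$ is invariant under these translations. It is killed, because the coefficients sum to zero when $a_\tau<p$. So at the end only $R_i$ contributes.

Put $\gamma'=\varpi^i\gamma$. If $\gamma'$ is integral, then
$$\Nm(\gamma+p\varpi^ir)\equiv\Nm\gamma+pr\tr\gamma'\bmod p^2 .$$
The factor $(\tr\gamma')^{a-1}$ vanishes unless $\tr\gamma'$ is a unit, since $a$ is not constantly $1$ on any $T_v$. If it is a unit, a non-zero term requires $p\mid\Nm\gamma$ and $-r\equiv\Nm\gamma/(p\tr\gamma')$. Thus $R_i$ is transformed into
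$$R'(\gamma)=\begin{cases}(\Nm\gamma/p)^{a-1}&\text{if }\gamma'\in\CO_{D,p},\ \tr\gamma'\in\CO_p^\times\text{ and }\Nm\gamma\in p\CO_p,\\0&\text{otherwise.}\end{cases}$$
As $\varpi^i=p^{hi}$, formula \eqref{eqn:char} with $b=p$ gives the stated expression for $t(\alpha_0,R')$. The last assertion follows from Proposition~\ref{prop:nonzero} and Lemma~\ref{lem:cartier}(2).
\end{proof}

\section{Representations with a single weight}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\mathcal R$ be the set of ordinary systems $\lambda$ on $\CA(\sigma_a)$ such that $\rho_\lambda$ is irreducible at $\gr$ and maximally wild. We claim that the points $z(\lambda)$, for $\lambda\in\mathcal R$, are Zariski dense in $\prod_{v\mid p}\mathbf G_m$. In particular $\mathcal R$ is not empty.

Suppose that a non-zero polynomial $P=\sum P_jz^j$ vanishes at all these points. After multiplying by a monomial, we may assume that its lexicographically largest exponent is a constant vector. Put $R=\sum P_jR_j$. By Proposition~\ref{prop:spectral}, for every $\alpha$ we have
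$$t(\alpha,R)=VG_\alpha,\qquad G_\alpha=\sum_\lambda P(z(\lambda))\,VU(Uf_\lambda)\in M_{k^*}.$$
Only ordinary $\lambda\notin\mathcal R$ contribute. So Proposition~\ref{prop:companion} gives
\begin{equation}\label{eqn:vanish}
\Lambda(G_\alpha\, g')=0\qquad\text{for all $\alpha$ and all }g'\in S_k .
\end{equation}

Let $u$ be as in Proposition~\ref{prop:shift}, and choose $g$ for it by Proposition~\ref{prop:pairing}. Choose a finite field $\F_{p^N}$, with $d!\mid N$, containing the values of $\res g$ and the coefficients of $\theta^{a-1}u$ and of all the $G_\alpha$. This is possible because the functions $\alpha$ are $\F_p$-valued. Apply the relation $R'\prec R$ with $n-1$ in place of $n$, where $n$ is a large multiple of $N$. We obtain
$$c\cdot(\theta^{a-1}u)^{p^n}=\sum_j\psi_j\,G_{\alpha_j}^{\,p^n},$$
where $c\in\CV_0$ is non-zero and independent of $n$, and the $\psi_j$ lie in a bounded set independent of $n$. We have $\theta^{a-1}u\in\CV_{2a}$ and $G_{\alpha_j}\in\CV_k$. Taking homogeneous components, we may assume that $\psi_j\in\CV_{k-2}$.

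By Lemma~\ref{lem:test}, we can write $g=C^{n_0}(c\psi)$ with $N\mid n_0$ and $\psi\in\CV_2$ cuspidal. Multiply the identity by $\psi$ and apply $C^n$. This gives
\begin{equation}\label{eqn:key}
\theta^{a-1}u\cdot C^{n-n_0}g=\sum_jG_{\alpha_j}\cdot C^n(\psi\psi_j).
\end{equation}
For large $n$, the forms $C^n(\psi\psi_j)$ lie in $S_k$ by Lemma~\ref{lem:cartier}(3). By Lemma~\ref{lem:theta}(1), the form $\theta^{a-1}u$ has weight $\sum a_\tau w_\tau$. So both sides of \eqref{eqn:key} lie in $M_{k^*+k}$, and $\Lambda$ kills the right side by \eqref{eqn:vanish}.

On the other hand, the restriction of $\theta^{a-1}u$ to $Z$ is $u\prod_\tau(a_\tau-1)!\,B_\tau^{a_\tau-1}$. Also $\res C^{n-n_0}g=\res g$ by Lemma~\ref{lem:cartier}(2). So $\Lambda$ takes the left side to a non-zero multiple of $\int_Z\res u\cdot\res g$, which is not zero. This contradiction proves the claim.

We take the family of $\rho_\lambda$ with $\lambda\in\mathcal R$. They are unramified outside $\Sigma\cup S_p$. Part (1) follows from Lemma~\ref{lem:local}, and part (3) from the claim and \eqref{eqn:z}. The projective image is irreducible and has order divisible by $p\geq 11$. By Dickson's classification it is $\PSL_2(\F_{p^r})$ or $\PGL_2(\F_{p^r})$. The characters $\chi_v$ take values in $\F_{p^r}$, so $r$ is unbounded by (3). \qed

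\subsection{The totally split case}
Suppose that $F_v=\Q_p$ for all $v\mid p$. The irreducible components of the reduced Emerton--Gee stack \cite{eg} of two-dimensional representations of $G_{\Q_p}$ are indexed by Serre weights. For a non-degenerate weight, the component is the closure of the family of non-split extensions whose diagonal characters have the restrictions to inertia prescribed by that weight. This family is parametrized by the two unramified twists of the diagonal characters.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, suppose that $p$ splits completely in $F$. Consider the irreducible modular representations $\rho$ of $G_F$ with $W(\rho)=\{\sigma\}$. Their restrictions to the primes over $p$ are Zariski dense in the product of the components indexed by $\sigma$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives non-split extensions with Zariski dense ratios of diagonal characters. By the Grunwald--Wang theorem, we can twist by characters of $G_F$ with arbitrary unramified restrictions at the primes over $p$.
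\end{proof}

\subsection{The rational and quadratic cases}
For $F=\Q$ the theorem takes the following classical form.

\begin{corollary}
Let $p\ge11$ and $3\le k\le p-1$. Up to twist, there are infinitely many odd irreducible representations $G_\Q\to\GL_2(\Fpbar)$ which have Serre weight $k$ and are wildly ramified at $p$. They arise from ordinary eigenforms of weight $k$ and level prime to $p$ which have no companion form.
\end{corollary}

Finally let $F$ be real quadratic, with $p$ inert and satisfying our hypotheses. In the classification of \cite[\S8]{ddr}, the theorem shows that Case~Ia occurs over $F$ for every tame signature of Case~I, and that Case~IIa$'$ occurs for every signature $(a_0,a_0)$ with $2\le a_0\le p-2$. Our method does not produce representations with exactly one vanishing coordinate. Whether these exist over a fixed field for every signature is left open here.

\begin{thebibliography}{99}

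\bibitem{ag} F.~Andreatta and E.~Z. Goren, \emph{Hilbert modular forms: mod $p$ and $p$-adic aspects}, Mem. Amer. Math. Soc. \textbf{173} (2005).

\bibitem{bdj} K.~Buzzard, F.~Diamond, and F.~Jarvis, \emph{On Serre's conjecture for mod $\ell$ Galois representations over totally real fields}, Duke Math. J. \textbf{155} (2010), 105--161.

\bibitem{calegari} F.~Calegari, \emph{Even Galois representations and the Fontaine--Mazur conjecture. II}, J. Amer. Math. Soc. \textbf{25} (2012), 533--554.

\bibitem{cegm} F.~Calegari, M.~Emerton, T.~Gee, and L.~Mavrides, \emph{Explicit Serre weights for two-dimensional Galois representations}, Compos. Math. \textbf{153} (2017), 1893--1907.

\bibitem{carayol} H.~Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 409--468.

\bibitem{chevalley} C.~Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan \textbf{3} (1951), 36--44.

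\bibitem{cv} R.~F. Coleman and J.~F. Voloch, \emph{Companion forms and Kodaira--Spencer theory}, Invent. Math. \textbf{110} (1992), 263--281.

\bibitem{ddr} L.~Demb\'el\'e, F.~Diamond, and D.~P. Roberts, \emph{Serre weights and wild ramification in two-dimensional Galois representations}, Forum Math. Sigma \textbf{4} (2016), e33.

\bibitem{dk} F.~Diamond and P.~L. Kassaei, \emph{Minimal weights of Hilbert modular forms in characteristic $p$}, Compos. Math. \textbf{153} (2017), 1769--1778.

\bibitem{ds} F.~Diamond and S.~Sasaki, \emph{A Serre weight conjecture for geometric Hilbert modular forms in characteristic $p$}, J. Eur. Math. Soc. \textbf{25} (2023), 3453--3536.

\bibitem{eg} M.~Emerton and T.~Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Stud., vol. 215, Princeton Univ. Press, 2023.

\bibitem{egpz} M.~Emerton, T.~Gee, L.~Pan, and X.~Zhu, \emph{Prescribed lifts of 2-dimensional representations}, preprint, arXiv:2606.25485.

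\bibitem{gk} T.~Gee and M.~Kisin, \emph{The Breuil--M\'ezard conjecture for potentially Barsotti--Tate representations}, Forum Math. Pi \textbf{2} (2014), e1.

\bibitem{gls} T.~Gee, T.~Liu, and D.~Savitt, \emph{The Buzzard--Diamond--Jarvis conjecture for unitary groups}, J. Amer. Math. Soc. \textbf{27} (2014), 389--435.

\bibitem{go} E.~Z. Goren and F.~Oort, \emph{Stratifications of Hilbert modular varieties}, J. Algebraic Geom. \textbf{9} (2000), 111--154.

\bibitem{gross} B.~H. Gross, \emph{A tameness criterion for Galois representations associated to modular forms (mod $p$)}, Duke Math. J. \textbf{61} (1990), 445--517.

\bibitem{hh} M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

\bibitem{katz} N.~M. Katz, \emph{A result on modular forms in characteristic $p$}, Lecture Notes in Math., vol. 601, Springer, 1977, 53--61.

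\bibitem{naito} H.~Naito, \emph{Indivisibility of class numbers of totally imaginary quadratic extensions and their Iwasawa invariants}, J. Math. Soc. Japan \textbf{43} (1991), 185--194.

\bibitem{ohta} M.~Ohta, \emph{Companion forms and the structure of $p$-adic Hecke algebras}, J. Reine Angew. Math. \textbf{585} (2005), 141--172.

\bibitem{pr} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{raynaud} M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France \textbf{102} (1974), 241--280.

\bibitem{taylor} R.~Taylor, \emph{On Galois representations associated to Hilbert modular forms}, Invent. Math. \textbf{98} (1989), 265--280.

\bibitem{tx} Y.~Tian and L.~Xiao, \emph{On Goren--Oort stratification for quaternionic Shimura varieties}, Compos. Math. \textbf{152} (2016), 2134--2220.

\bibitem{wiese} G.~Wiese, \emph{On projective linear groups over finite fields as Galois groups over the rational numbers}, Modular forms on Schiermonnikoog, Cambridge Univ. Press, 2008, 343--350.

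\bibitem{wiles} A.~Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. \textbf{94} (1988), 529--573.

\bibitem{zagier} D.~Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, Lecture Notes in Math., vol. 627, Springer, 1977, 105--169.

\end{thebibliography}

\end{document}
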